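\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition} \newtheorem{definition}{Definition}[section]
\theoremstyle{plain} \newtheorem{lemma}[definition]{Lemma}
\theoremstyle{plain} \newtheorem{proposition}[definition]{Proposition}
\theoremstyle{plain} \newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\title{An elementary proof of the commutativity of flows for two-dimensional continuous Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rebucci and Zizza proved that two bounded, continuous Sobolev vector fields on the plane with bounded divergence have commuting flows exactly when their Lie bracket vanishes. We give a short and elementary proof of this theorem, valid for every exponent $p\geq1$. Where the fields are independent, they are the coordinate fields of a $C^1$ chart. Where they are parallel, their flows run along the same curve. No regularity theory for the flows is needed.
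\end{abstract}

\medskip
\noindent Keywords: Frobenius theorem, Lie bracket, Sobolev vector fields, Regular Lagrangian Flows.

\medskip
\noindent MSC2020: 34A12, 35F35, 37C10, 46E35.

\section{Introduction}

The purpose of this note is to simplify the proof of a Frobenius-type theorem for rough vector fields in the plane. For bounded smooth fields $X,Y$ on $\R^n$, with flows $\phi^X_t,\phi^Y_s$ and bracket $[X,Y]=DY\,X-DX\,Y$, it is classical that
\begin{equation}\label{eq:classical}
[X,Y]=0\qquad\iff\qquad \phi^X_t\circ\phi^Y_s=\phi^Y_s\circ\phi^X_t\quad\text{for all }t,s\in\R.
\end{equation}
Rampazzo and Sussmann \cite{RS} extended this to locally Lipschitz fields. For bounded Sobolev fields with bounded divergence, the flows are the Regular Lagrangian Flows of \cite{DL,A}, and both sides of \eqref{eq:classical} are read almost everywhere. In this class, Colombo and Tione \cite{CT} showed that commuting flows force $[X,Y]=0$. They obtained the opposite implication when $\phi^X_t$ has a locally bounded weak derivative in the direction $Y$. The case in which one field is Lipschitz is also treated in \cite{RST,B}. For continuous planar fields, Rebucci and Zizza removed the assumption on the flow. The following is their main result \cite[Theorem 1.8]{RZ}, with $W^{1,p}$ relaxed to $W^{1,p}_\loc$.

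\begin{theorem}\label{thm:main}
Let $p\geq1$ and let $X,Y\in W^{1,p}_\loc(\R^2,\R^2)\cap C^0(\R^2,\R^2)$ be bounded, with $\dive X,\dive Y\in L^\infty(\R^2)$. Then $[X,Y]=0$ a.e.\ if and only if, for every $t,s\in\R$,
\begin{equation}\label{eq:commute}
\phi^X_t(\phi^Y_s(x))=\phi^Y_s(\phi^X_t(x))
\end{equation}
for a.e.\ $x\in\R^2$.
\end{theorem}

The proof in \cite{RZ} adapts a theorem of Marconi \cite{M} to show that the flows are Sobolev maps where $X$ and $Y$ are independent, and then invokes the criterion of \cite{CT}. Recently, Bianchini and Talamini \cite{BT} proved \eqref{eq:classical} for $p\geq2$, in every dimension and without continuity. They use Lipschitz truncations, Lusin--Lipschitz estimates for the flows, and a multiscale decomposition of the commutator. They also show that \eqref{eq:classical} can fail for discontinuous planar fields when $1\leq p<2$. In that range, the proof in \cite{RZ} is the only earlier proof of Theorem \ref{thm:main} known to us.

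\medskip

The argument below treats all exponents at once and uses none of these results. In particular, it never differentiates a flow with respect to the initial point. Apart from the existence of the flows and their group law, it needs only mollification, Gronwall's lemma and calculus. Let
\[
M=(X\,|\,Y),\qquad h=\det M,
\]
where $M$ is the matrix with columns $X$ and $Y$. If $[X,Y]=0$, then $M$ solves a linear ODE along almost every trajectory of either field. Hence linear relations between $X$ and $Y$ persist along these trajectories, and $|h|$ decays at most exponentially. As in \cite{RZ}, we distinguish two regions.

\subsubsection*{The parallel case}
At a typical point where $h=0$ and neither field vanishes, we have $Y=\alpha X$ along the whole $X$-trajectory, with $\alpha$ constant. A flux computation shows that integral curves which avoid the zeros of the field are unique. So both flows act as time shifts on one curve. This gives the following statement.

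\begin{proposition}\label{prop:parallel}
Let $X,Y$ be as in Theorem \ref{thm:main}, with $[X,Y]=0$. For every $t,s\in\R$, identity \eqref{eq:commute} holds a.e.\ in $\{h=0\}$.
\end{proposition}

\subsubsection*{The transversal case}
Where $h\neq0$, the matrix $M^{-1}$ is locally the differential of a $C^1$ chart. In such a chart the flows are translations, so they commute \emph{exactly} for short times. The lower bound on $|h|$ confines all the relevant points to one compact set covered by charts. Finitely many exchanges of short steps then give the second statement.

\begin{proposition}\label{prop:transversal}
Let $X,Y$ be as in Theorem \ref{thm:main}, with $[X,Y]=0$. For every $t,s\in\R$, identity \eqref{eq:commute} holds a.e.\ in $\{h\neq0\}$.
\end{proposition}

Several ingredients are borrowed. The linear ODE for $Y\circ\phi^X_t$ appears in \cite{CT}. The evolution of $h$, the identities $\dive(X/h)=\dive(Y/h)=0$ and the idea of a time change in the parallel region are in \cite{RZ}; for smooth fields, $1/h$ is Lie's integrating factor. The flux argument is that of \cite[Theorem 5.1]{SVZ} for divergence-free fields, with Gronwall's lemma added, and is in the spirit of Hartman's uniqueness criteria \cite[Chapter V]{H}. We claim no novelty for it. Charts adapted to commuting frames are classical, as is the subdivision of a commutator into small ones, which is also used in \cite{BT}. Our contribution is to observe that continuity makes these tools sufficient, so that they replace the analysis of \cite{M,CT,BT}.

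\subsubsection*{Outline of the paper}
Section \ref{S:prelim} recalls the flows and proves two lemmas about a single field. Proposition \ref{prop:parallel} is proved in Section \ref{S:parallel}. Proposition \ref{prop:transversal} and both implications of Theorem \ref{thm:main} are proved in Section \ref{S:transversal}. Section \ref{S:remarks} comments on the role of continuity.

\section{Preliminaries}\label{S:prelim}

From now on $X,Y$ satisfy the assumptions of Theorem \ref{thm:main}. We only use their $W^{1,1}_\loc$ regularity. The letter $Z$ stands for either field, and $L$ is a common bound for $|\dive X|$ and $|\dive Y|$. An \emph{integral curve} of $Z$ is a $C^1$ map $\gamma:\R\to\R^2$ with $\dot\gamma=Z(\gamma)$.

\subsection{Regular Lagrangian Flows}

By the DiPerna--Lions theory \cite{DL,A}, $Z$ has an essentially unique Regular Lagrangian Flow. This is a Borel map $(t,x)\mapsto\phi^Z_t(x)$ such that:
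\begin{enumerate}
\item[(F1)] for a.e.\ $x$, the map $t\mapsto\phi^Z_t(x)$ is an integral curve of $Z$ with $\phi^Z_0(x)=x$;
\item[(F2)] for every $T>0$ there is $C_T$ such that $(\phi^Z_t)_\sharp\Leb^2\leq C_T\Leb^2$ for $|t|\leq T$.
\end{enumerate}
It also satisfies the group law:
\begin{enumerate}
\item[(F3)] for all $t,s\in\R$, we have $\phi^Z_{t+s}=\phi^Z_t\circ\phi^Z_s$ a.e.
\end{enumerate}
By (F2), the preimage of a null set under $\phi^Z_t$ is null. By (F1) and (F2), every Borel function $g\geq0$ satisfies
\begin{equation}\label{eq:compression}
\int_{|x|\leq r}g(\phi^Z_t(x))\,dx\leq C_T\int_{|x|\leq r+T\|Z\|_\infty}g(x)\,dx,\qquad |t|\leq T.
\end{equation}
The following chain rule is standard.

\begin{lemma}\label{lem:chain}
Let $f\in W^{1,1}_\loc(\R^2)\cap C^0(\R^2)$. For a.e.\ $x$, the function $t\mapsto f(\phi^Z_t(x))$ is locally absolutely continuous, with derivative $(\nabla f\cdot Z)(\phi^Z_t(x))$.
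\end{lemma}

\begin{proof}
For the mollifications $f_k$ of $f$, property (F1) gives
\[
f_k(\phi^Z_t(x))=f_k(x)+\int_0^t(\nabla f_k\cdot Z)(\phi^Z_\tau(x))\,d\tau.
\]
We have $f_k\to f$ locally uniformly. By \eqref{eq:compression}, the integrand converges to $(\nabla f\cdot Z)(\phi^Z_\tau(x))$ in $L^1_\loc$ of the variables $(\tau,x)$. Along a subsequence, it therefore converges in $L^1_\loc(\R)$ for a.e.\ $x$, and we can pass to the limit.
\end{proof}

\subsection{Integral curves in the plane}

\begin{lemma}\label{lem:unique}
Let $\gamma,\tilde\gamma$ be integral curves of $Z$ with $\gamma(0)=\tilde\gamma(0)$. If $Z$ does not vanish on $\gamma$, then $\gamma=\tilde\gamma$.
\end{lemma}

\begin{proof}
The set of times at which the curves agree is closed, so it suffices to show that it is open. Shift such a time to $0$. Choose Cartesian coordinates in which $\gamma(0)=0$ and $Z_1\geq c>0$ on a disc around the origin. For small times the two curves are graphs over the first axis of $C^1$ functions $f,g$, with $f(0)=g(0)=0$. For any smooth field $V$,
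\[
\frac{d}{dr}\int_{f(r)}^{g(r)}V_1(r,y)\,dy=\int_{f(r)}^{g(r)}\dive V(r,y)\,dy+(V_1g'-V_2)(r,g(r))-(V_1f'-V_2)(r,f(r)).
\]
Integrate from $0$ to $r$ and let $V$ run through the mollifications of $Z$, for which $|\dive V|\leq L$. The last two terms tend to zero uniformly, because the graphs are tangent to $Z$. For small $|r|$ we obtain
\[
c\,|g(r)-f(r)|\leq\left|\int_{f(r)}^{g(r)}Z_1(r,y)\,dy\right|\leq L\left|\int_0^r|g(\rho)-f(\rho)|\,d\rho\right|.
\]
By Gronwall's lemma, $f=g$ near $0$. Both curves then reach the point $(r,f(r))$ at time $\int_0^r d\rho/Z_1(\rho,f(\rho))$, so they agree for small times.
\end{proof}

\section{Parallel vector fields}\label{S:parallel}

Assume that $[X,Y]=0$. Then, for both choices of $Z$,
\begin{equation}\label{eq:key}
(Z\cdot\nabla)M=(DX\,Z\,|\,DY\,Z)=(DZ\,X\,|\,DZ\,Y)=DZ\,M\qquad\text{a.e.}
\end{equation}
We first record a consequence which serves in both regions.

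\begin{definition}
A point $y$ is \emph{good} if, for both choices of $Z$, the map $t\mapsto\phi^Z_t(y)$ is an integral curve of $Z$ starting at $y$, and:
\begin{enumerate}
\item[(a)] for all $a,b\in\R$, the field $aX+bY$ vanishes either everywhere or nowhere on this curve;
\item[(b)] $|h(\phi^Z_t(y))|\geq e^{-L|t|}|h(y)|$ for all $t\in\R$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
Almost every point is good.
\end{lemma}

\begin{proof}
Set $DX=DY=0$ on a suitable null set, so that \eqref{eq:key} and $|\tr DZ|\leq L$ hold everywhere. By \eqref{eq:compression} and Lemma \ref{lem:chain}, for a.e.\ $y$ the matrix $P(t)=DZ(\phi^Z_t(y))$ is locally integrable in $t$, and $m(t)=M(\phi^Z_t(y))$ is a locally absolutely continuous solution of $\dot m=Pm$. Hence $m(t)=R(t)M(y)$, where $R$ is the fundamental matrix of this linear ODE. Liouville's formula gives
\[
\det R(t)=\exp\int_0^t\tr P(\tau)\,d\tau\geq e^{-L|t|}.
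\]
Thus the kernel of $m(t)$ does not depend on $t$, which is (a). Taking determinants gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parallel}]
Fix $t,s$. For a.e.\ $x$, the three points $x$, $\phi^X_t(x)$ and $\phi^Y_s(x)$ are good. Take such an $x$ with $h(x)=0$.

Suppose that $X(x)=0$. By (a), $X$ also vanishes at $\phi^Y_s(x)$. Again by (a), a good point at which $X$ vanishes is fixed by $\phi^X_t$. So both sides of \eqref{eq:commute} equal $\phi^Y_s(x)$. The case $Y(x)=0$ is symmetric.

Otherwise $Y(x)=\alpha X(x)\neq0$ for some $\alpha\in\R$. By (a), we have $Y=\alpha X\neq0$ along the whole curve $\gamma(\tau)=\phi^X_\tau(x)$. For each $r$, the maps $\tau\mapsto\gamma(r+\tau)$ and $\tau\mapsto\gamma(r+\alpha\tau)$ are therefore integral curves of $X$ and of $Y$, respectively, on which the fields do not vanish. Lemma \ref{lem:unique} yields
\[
\phi^X_t(\gamma(r))=\gamma(r+t),\qquad \phi^Y_s(\gamma(r))=\gamma(r+\alpha s)\qquad\text{whenever $\gamma(r)$ is good.}
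\]
Taking $r=0$ gives $\phi^Y_s(x)=\gamma(\alpha s)$. We may thus also take $r=\alpha s$ and $r=t$, and we find that both sides of \eqref{eq:commute} equal $\gamma(t+\alpha s)$.
\end{proof}

\section{Transversal vector fields}\label{S:transversal}

We still assume that $[X,Y]=0$, and we consider the open set $U=\{h\neq0\}$.

\begin{lemma}\label{lem:chart}
Every point of $U$ has an open neighbourhood on which there is an injective $C^1$ map $u$, with values in $\R^2$, such that $Du\,X=e_1$ and $Du\,Y=e_2$. We call $u$ a \emph{chart}.
\end{lemma}

\begin{proof}
By the product rule, $h\in W^{1,1}_\loc\cap C^0$, and \eqref{eq:key} gives
\[
Z\cdot\nabla h=\det(DZ\,X\,|\,Y)+\det(X\,|\,DZ\,Y)=h\dive Z\qquad\text{a.e.}
\]
Hence $\dive(Z/h)=0$ in $U$. This says that the rows of the continuous matrix
\[
M^{-1}=\frac1h\begin{pmatrix}Y_2&-Y_1\\-X_2&X_1\end{pmatrix}
\]
are curl-free in $U$ in the sense of distributions. On a small disc around the given point, apply the Poincar\'e lemma to their mollifications and pass to the uniform limit. This produces $u\in C^1$ with $Du=M^{-1}$. By the inverse function theorem, $u$ is injective near the point.
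\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transversal}]
Fix $t,s$, and put $A_n=\phi^X_{t/n}$ and $B_n=\phi^Y_{s/n}$ for $n\geq1$. A \emph{word} is a finite, possibly empty, composition of these maps. There are countably many words, and the preimage of a null set under each of them is null. By Lemma \ref{lem:good} and (F3), for a.e.\ $x\in U$ the point $w(x)$ is good for every word $w$, and
\begin{equation}\label{eq:words}
\phi^X_t(\phi^Y_s(x))=A_n^nB_n^n(x),\qquad \phi^Y_s(\phi^X_t(x))=B_n^nA_n^n(x)\qquad\text{for all }n.
\end{equation}
Fix such an $x$. Let $d=|t|\,\|X\|_\infty+|s|\,\|Y\|_\infty$ and
\[
K=\left\{y\in\R^2:\ |y-x|\leq d,\quad |h(y)|\geq e^{-L(|t|+|s|)}|h(x)|\right\}.
\]
This is a compact subset of $U$. So we can choose $n$ such that every closed disc of radius $d/n$ centred in $K$ lies in the domain of a chart. Write $A=A_n$ and $B=B_n$.

Let $y=w(x)$, where $w$ consists of at most $n$ factors $A$ and at most $n$ factors $B$. Applying (b) once for each factor shows that $y\in K$. The two paths
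\[
y\to B(y)\to AB(y),\qquad y\to A(y)\to BA(y)
\]
are made of arcs of integral curves, and each has length at most $d/n$. Both therefore stay in the domain of one chart $u$. Since $u$ has velocity $e_1$ along integral curves of $X$ and velocity $e_2$ along those of $Y$,
\[
u(AB(y))=u(y)+\frac tn\,e_1+\frac sn\,e_2=u(BA(y)).
\]
As $u$ is injective, $AB(y)=BA(y)$.

Consequently, in a word with $n$ factors $A$ and $n$ factors $B$, exchanging two adjacent factors does not change the value at $x$. After $n^2$ exchanges we get $A^nB^n(x)=B^nA^n(x)$. By \eqref{eq:words}, this is \eqref{eq:commute}.
\end{proof}

It remains to collect the two cases and to prove the converse implication, which is due to \cite{CT}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $[X,Y]=0$, the flows commute by Propositions \ref{prop:parallel} and \ref{prop:transversal}.

Conversely, suppose that the flows commute, and set $F(t,s,x)=\phi^X_t(\phi^Y_s(x))$. By Fubini's theorem, $F(t,s,x)=\phi^Y_s(\phi^X_t(x))$ a.e.\ in $\R^4$. By \eqref{eq:compression}, $g(F)\in L^1_\loc(\R^4)$ whenever $g\in L^1_\loc(\R^2)$. Applying (F1) and Lemma \ref{lem:chain} to the two expressions for $F$, we obtain, in the sense of distributions on $\R^4$,
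\[
\partial_tF=X(F),\qquad \partial_t\big(Y(F)\big)=(DY\,X)(F),\qquad
\partial_sF=Y(F),\qquad \partial_s\big(X(F)\big)=(DX\,Y)(F).
\]
Therefore $[X,Y](F)=\partial_t\partial_sF-\partial_s\partial_tF=0$ a.e. In particular, $[X,Y]\circ\phi^X_t\circ\phi^Y_s=0$ a.e.\ for some $t,s$. Composing on the right with $\phi^Y_{-s}\circ\phi^X_{-t}$ and using (F2) and (F3), we conclude that $[X,Y]=0$ a.e.
\end{proof}

\section{Some remarks on the continuity assumption}\label{S:remarks}

The counterexample in \cite{BT}, which is traced there to Nelson, shows where continuity is indispensable in the proof. Let $Q(\rho,\theta)=(\rho,2\theta)$ in polar coordinates, and take $X=(DQ)^{-1}e_1$ and $Y=(DQ)^{-1}e_2$. These fields are bounded, divergence-free and in $W^{1,p}_\loc$ for $p<2$. Their bracket vanishes and they are discontinuous only at the origin, yet their flows do not commute. Here $h=1/2$ a.e., and $u=Q$ still solves $Du=M^{-1}$. However, $Q$ is not injective in any neighbourhood of the origin, so Lemma \ref{lem:chart} fails at that point. For continuous fields, the inverse function theorem rules out such branch points.

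\end{document}
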